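\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\trl}{\mathrm{trl}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}
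\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Characters of local systems via rank-one functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the coherent character formula and the induced character formula of Carmeli, Cnossen, Ramzi and Yanovski, for local systems on any space with values in any presentably symmetric monoidal $\infty$-category. The proof writes a categorified trace as a colimit of diagonal matrix entries and reads off the character from two commutative squares. It treats all loops at once, so no separate coherence argument is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Traces and diagonal entries}
The trace on a finite-dimensional vector space has two elementary descriptions. It is the linear functional that sends a rank-one operator $v\mapsto \varphi(v)x$ to the scalar $\varphi(x)$, and it is the sum of the diagonal entries in a basis. To see that these agree, expand $x$ in the basis and apply $\varphi$.

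\subsubsection{Categorified traces}
The same argument works one categorical level up. Replace the ground field by a presentably symmetric monoidal $\infty$-category $\cC$, and the vector space by the free $\cC$-linear $\infty$-category $\cC[A]$ on a space $A$. The points of $A$ index a basis. The diagonal entry of the identity functor at $a$ is $\one[\Omega_aA]$, so its trace is $\one[LA]$, where $LA$ is the free loop space.

A local system $V$ of dualizable objects on $A$ extends to a functor $H\colon \cC[A]\to\cC$ with a $\cC$-linear right adjoint $R$, and so induces a map $\one[LA]\to\one$ on traces. Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} showed that this map is the character of $V$, and deduced an induced character formula. Our explanation of their result is the following. The functor $RH$ has rank one, and its diagonal entries are the objects $\hom(V_a,V_a)$. On these entries the unit of the adjunction is the monodromy action $\one[\Omega_aA]\to\hom(V_a,V_a)$, and the counit is the trace $\hom(V_a,V_a)\to\one$.

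\subsection{Main results}
Let $X\in\cC$ be dualizable. The \emph{generalized trace} of a morphism $h\colon X\to X\otimes Y$ is the composite
\begin{equation}\label{eq:gentr}
  \tr(h)\colon\ \one\xrightarrow{\ h\ }\hom(X,X\otimes Y)\simeq X\otimes\hom(X,Y)\xrightarrow{\ \ev\ }Y .
\end{equation}
Substituting $\hom(X,-)\simeq -\otimes X^\vee$ turns this into the usual formula in terms of duality data.

Let $e\colon LA=\Map(S^1,A)\to A$ be evaluation at the basepoint. For a functor $W$ defined on $A$, the tautological self-homotopy of $e$ gives the \emph{monodromy} automorphism $m_W$ of $e^*W$. Its value at a loop $\gamma$ is $W(\gamma)$.

Now let $V\in\cC^A$ be pointwise dualizable, let $Y\in\cC$, and let $f\colon V\to V\otimes Y$ be a morphism in $\cC^A$. The \emph{character} of $f$ is the generalized trace of $e^*f\circ m_V$, formed in $\cC^{LA}$. It is a morphism between constant local systems, that is, a map
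\[
  \chi_f\colon \one[LA]\longrightarrow Y .
\]
The pair $(V,f)$ also induces a map of $\cC$-linear traces $\Tr(V,f)\colon \Tr(\id_{\cC[A]})\to Y$, and there is a standard equivalence $\theta_A\colon\one[LA]\simeq\Tr(\id_{\cC[A]})$. Both are recalled below.

\begin{thmx}[Character formula, Theorem~\ref{thm:char}; {\cite[Theorem A, Proposition 5.14]{CCRY}}]\label{thm:A}
There is a homotopy $\Tr(V,f)\circ\theta_A\simeq\chi_f$ of maps $\one[LA]\to Y$. In other words, $\Tr(V,f)$ sends a loop $\gamma$ based at $a$ to $\tr(f_a\circ V(\gamma))$, naturally in $\gamma\in LA$.
\end{thmx}

In \cite{CCRY} the symbol $\chi_f$ is defined by the left-hand side. The theorem says that the two definitions agree.

A map of spaces $g\colon A\to B$ is \emph{$\cC$-adjointable} if restriction $g^*\colon\cC[B]\to\cC[A]$ has a $\cC$-linear right adjoint. In that case $g^*$ induces a map on traces, which $\theta_A$ and $\theta_B$ turn into the \emph{free loop transfer} $\one[LB]\to\one[LA]$. Left Kan extension along $g$ and the projection formula give a morphism
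\[
  \Ind_g(f)\colon\ g_!V\xrightarrow{\ g_!f\ }g_!(V\otimes Y)\simeq g_!V\otimes Y .
\]

\begin{thmx}[Induced character formula, Theorem~\ref{thm:ind}; {\cite[Theorem B, Theorem 5.20]{CCRY}}]\label{thm:B}
If $g$ is $\cC$-adjointable, then $g_!V$ is pointwise dualizable, and $\chi_{\Ind_g(f)}$ is homotopic to the free loop transfer of $g$ followed by $\chi_f$.
\end{thmx}

\subsection{Relation to other work}
Both theorems are due to \cite{CCRY}. Their proof of Theorem~\ref{thm:A} first treats a single loop, by realizing it as a trace in the $(\infty,2)$-category of spans and using the universal property of that $(\infty,2)$-category \cite[\S5.1]{CCRY}. A second argument, involving the double free loop space, makes the result natural in the loop \cite[\S5.2]{CCRY}. That argument needs the identification of $\Tr(\id_{\cC[A]})$ with $\one[LA]$ to be natural in $A$. This is proved in \cite[\S3, \S4.3]{CCRY}, using lax functor categories, the bivariant Yoneda embedding and To\"en's theorem on autoequivalences of $\mathrm{Cat}_\infty$.

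We replace all of these steps by Lemma~\ref{lem:diag} and diagram \eqref{eq:main}. From the theory of higher traces \cite{HSS}, our proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use only the formula defining the map induced by a single left adjoint. We do not revisit the applications given in \cite{CCRY}.

The ingredients are not new. The diagonal formula is the familiar description of Hochschild homology as a coend; see \cite[\S4.5]{HSS} for the stable case. Ponto and Shulman prove a version of Theorem~\ref{thm:A} on constant loops and describe the values on other loops in examples \cite{PS12}. They treat individual loops in \cite[Lemma 10.4]{PS16}. Gallauer \cite{Gal} defines traces in derivators through an external hom with entries $\hom(V_a,V_b)$, which is the matrix of our functor $RH$. Ramzi \cite{Ram} recovers the trace as a composite $\mathrm{map}(x,x)\to\mathrm{THH}\to\End(\one)$ in the rigid stable setting. Kondyrev and Prikhodko \cite[\S2]{KP} compute the categorical Chern character of a dualizable quasi-coherent sheaf as a trace over the fixed locus, an algebro-geometric counterpart of Theorem~\ref{thm:A}. What we add is the observation that the diagonal formula, once normalized on rank-one functors, yields the coherent statement directly.

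The passage from Theorem~\ref{thm:A} to Theorem~\ref{thm:B} follows \cite{PS16} and \cite{CCRY}. It is an instance of the composition theorem for bicategorical traces \cite{PS13}, and we prove the instance that we need.

\subsection{Organization}
Section~\ref{sec:rank} restates the definition of categorified traces in terms of rank-one functors. Section~\ref{sec:char} proves the two theorems. Section~\ref{sec:nat} is a complement and is not used in those proofs. It shows that the same method also recovers the naturality of $\theta_A$ in $A$.

\subsection{Conventions}
We use the language of \cite{HTT,HA}, and fix a presentably symmetric monoidal $\infty$-category $\cC$ with unit $\one$.
\begin{enumerate}
\item The $\infty$-category of spaces is $\Spc$. For a space $K$ we put $\cC^K=\Fun(K,\cC)$ and $\one[K]=\operatorname{colim}_K\one$. An object and the constant local system on it have the same name. A map $\one[K]\to Y$ is thus the same as a map $\one\to Y$ in $\cC^K$, or as a map of spaces $K\to\Map(\one,Y)$.
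\item We write $\Mod_\cC$ for the symmetric monoidal $(\infty,2)$-category of presentable $\cC$-modules. Its morphisms, the \emph{$\cC$-linear functors}, preserve colimits by definition. Its internal hom is $\Fun_\cC$.
\item A left adjoint in $\Mod_\cC$ is called an \emph{internal left adjoint}. A $\cC$-linear functor $H$ is one if and only if its right adjoint $H^r$ preserves colimits and the canonical maps $Z\otimes H^r(x)\to H^r(Z\otimes x)$ are equivalences \cite[\S7.3.2]{HA}.
\item An object $x$ of $\cD\in\Mod_\cC$ is identified with the $\cC$-linear functor $-\otimes x\colon\cC\to\cD$. The right adjoint of this functor is $\hom(x,-)$, with counit $\ev$.
\item If $A$ is a space, then $\cD^A$ is a $\cC^A$-module, and its $\cC^A$-valued $\hom$ is computed pointwise because $A$ is an $\infty$-groupoid. We handle $A$-indexed families as single objects and morphisms of $\cD^A$ and $\cC^A$.
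\end{enumerate}

\section{Traces of rank-one functors}\label{sec:rank}

This section contains only definitions, written in a form suited to computation.

\subsection{Traces and cyclicity}
Let $\cD,\cE\in\Mod_\cC$ and put $\cD^\vee=\Fun_\cC(\cD,\cC)$. For $\varphi\in\cD^\vee$ and $x\in\cE$, we call the composite
\[
  x\varphi\colon\cD\longrightarrow\cE,\qquad d\longmapsto\varphi(d)\otimes x,
\]
a \emph{rank-one functor}. As in any closed symmetric monoidal category, $\cD$ is dualizable if and only if the resulting map $\cE\otimes_\cC\cD^\vee\to\Fun_\cC(\cD,\cE)$ is an equivalence for all $\cE$. When this holds, a $\cC$-linear functor out of $\Fun_\cC(\cD,\cE)$ may be specified on rank-one functors, bilinearly in $x$ and $\varphi$. The same is true of an equivalence between two such functors.

Assume that $\cD$ and $\cE$ are dualizable. Under $\cD\otimes_\cC\cD^\vee\simeq\Fun_\cC(\cD,\cD)$, the object $(F\otimes\id)\circ\mathrm{coev}_\cD$ corresponds to $F$. Hence the \emph{$\cC$-linear trace} is the $\cC$-linear functor
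\[
  \Tr\colon\Fun_\cC(\cD,\cD)\longrightarrow\cC,\qquad \Tr(x\varphi)=\varphi(x).
\]

Fix a $\cC$-linear functor $K\colon\cE\to\cD$. If $H=x\varphi\colon\cD\to\cE$ has rank one, then so do $KH=(Kx)\varphi$ and $HK=x(\varphi K)$, and both have trace $\varphi(Kx)$. The identity of this object specifies the \emph{cyclicity equivalence}
\[
  \sigma\colon\Tr(KH)\simeq\Tr(HK),
\]
natural in $H\in\Fun_\cC(\cD,\cE)$. In terms of duality data, $\sigma$ is the equivalence $\ev_\cD(K\otimes\id)\simeq\ev_\cE(\id\otimes K^\vee)$ that exhibits precomposition with $K$ as the dual functor $K^\vee$.

\subsection{Maps between traces}
Let $H\colon\cD\to\cE$ be an internal left adjoint with counit $\epsilon$, let $F$ be a $\cC$-linear endofunctor of $\cE$, and let $\alpha\colon H\to FH$ be a $\cC$-linear transformation. Write $\alpha^\sharp\colon\id_\cD\to H^rFH$ for its adjunct. The induced map of traces is
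\begin{equation}\label{eq:def}
  \Tr(H,\alpha)\colon\ \Tr(\id_\cD)\xrightarrow{\Tr(\alpha^\sharp)}\Tr(H^rFH)\xrightarrow{\ \sigma\ }\Tr(FHH^r)\xrightarrow{\Tr(F\epsilon)}\Tr(F).
\end{equation}
This is the pasting diagram of \cite[\S2.1]{HSS} and \cite[\S4]{CCRY}, written on one line.

Suppose that $\cE=\cC$ and that $F$ is given by an object $Y$. Then $FH=YH$ has rank one, so $\sigma$ is the identity of $HH^rY$. Thus \eqref{eq:def} becomes
\begin{equation}\label{eq:rank}
  \Tr(H,\alpha)\colon\ \Tr(\id_\cD)\xrightarrow{\Tr(\alpha^\sharp)}\Tr\big((H^rY)H\big)=HH^rY\xrightarrow{\ \epsilon\ }Y .
\end{equation}

\section{Characters via diagonal entries}\label{sec:char}

We first compute the trace of an endofunctor of $\cC[A]$ from its diagonal entries. We then apply the result to \eqref{eq:rank}.

\subsection{The diagonal formula}
We use two standard facts about a space $A$ and a presentable $\infty$-category $\cE$. Colimit-preserving functors $\PSh(A)\to\cE$ are the same as functors $A\to\cE$ \cite[Theorem 5.1.5.6]{HTT}, and $\cE\otimes\PSh(A)\simeq\Fun(A^\op,\cE)$ \cite[Proposition 4.8.1.17]{HA}. Put
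\[
  \cC[A]=\cC\otimes\PSh(A)\simeq\Fun(A^\op,\cC),\qquad y\colon A\to\cC[A],\qquad y_a=\one[\Map_A(-,a)].
\]
By the first fact, restriction along $y$ gives $\Fun_\cC(\cC[A],\cE)\simeq\cE^A$ for every $\cE\in\Mod_\cC$. By the second, $\cE\otimes_\cC\cC^A\simeq\cE^A$, so $\cC[A]$ is dualizable. The Yoneda lemma gives $\hom(y_a,x)\simeq x(a)$. In particular, each $y_a\colon\cC\to\cC[A]$ is an internal left adjoint.

For $\varphi\in\cC[A]^\vee$ and $x\in\cC[A]$, the action of $\varphi$ on morphisms is the map
\[
  \act_\varphi\colon\ \varphi(y)\otimes\hom(y,x)\simeq\varphi\big(\hom(y,x)\otimes y\big)\xrightarrow{\varphi(\ev)}\varphi(x)\qquad\text{in }\cC^A .
\]

\begin{lem}[Diagonal formula]\label{lem:diag}
There is a map $i\colon\hom(y,Fy)\to\Tr(F)$ in $\cC^A$, natural in $F\in\Fun_\cC(\cC[A],\cC[A])$, with the following properties.
\begin{enumerate}
\item[(a)] It induces an equivalence $\operatorname{colim}_{a\in A}\hom(y_a,Fy_a)\simeq\Tr(F)$.
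\item[(b)] For $F=x\varphi$, it is $\act_\varphi$ under the equivalence $\hom(y,\varphi(y)\otimes x)\simeq\varphi(y)\otimes\hom(y,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The evaluation map induces a $\cC$-linear transformation of functors of $x$,
\begin{equation}\label{eq:basis}
  \operatorname*{colim}_{a\in A}\ \hom(y_a,x)\otimes y_a\longrightarrow x .
\end{equation}
For $x=y_b$, the source is the colimit of $y_a$ over the space of pairs consisting of a point $a$ and a path $a\to b$. This space is contractible, and at the constant path the map is the identity. So \eqref{eq:basis} is an equivalence for every $y_b$, and hence for every $x$.

The functors $F\mapsto\operatorname{colim}_a\hom(y_a,Fy_a)$ and $F\mapsto\Tr(F)$ are both $\cC$-linear. We may therefore specify an equivalence between them bilinearly on rank-one functors $F=x\varphi$. We take $\varphi$ applied to \eqref{eq:basis}:
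\[
  \operatorname*{colim}_{a\in A}\ \varphi(y_a)\otimes\hom(y_a,x)\xrightarrow{\ \simeq\ }\varphi(x).
\]
Let $i$ be the resulting colimit cocone. Both properties hold by construction.
\end{proof}

\begin{defn}\label{def:theta}
Let $\theta_A\colon\one[LA]\to\Tr(\id_{\cC[A]})$ be the map corresponding to the composite
\[
  \one\xrightarrow{\ m_y\ }e^*\hom(y,y)\xrightarrow{\ e^*i\ }\Tr(\id_{\cC[A]})\qquad\text{in }\cC^{LA}.
\]
\end{defn}

The fiber of $e$ over $a$ is $\Map_A(a,a)$. By Lemma~\ref{lem:diag}(a), the map $\theta_A$ is therefore the colimit over $a\in A$ of the Yoneda equivalences $\one[\Map_A(a,a)]\simeq\hom(y_a,y_a)$. In particular it is an equivalence.

\begin{rem}\label{rem:compare}
This is the identification of \cite[\S4.3]{CCRY}, which is expressed there through the diagonal $\Delta$ of $A$. Indeed, as one sees on rank-one functors, the equivalence
\[
  \Fun_\cC(\cC[A],\cC[A])\simeq\cC[A]\otimes_\cC\cC^A\simeq\cC^{A\times A}
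\]
sends $F$ to its matrix $(a,b)\mapsto\hom(y_a,Fy_b)$. Lemma~\ref{lem:diag} says that the evaluation is $\operatorname{colim}_A\Delta^*$. The coevaluation is the matrix $\one[\Map_A(a,b)]$ of the identity, and this is $\Delta_!\one$ because the path spaces are the fibers of $\Delta$. Then $\theta_A$ is the base change equivalence $\one[LA]\simeq\operatorname{colim}_A\Delta^*\Delta_!\one$ for $LA=A\times_{A\times A}A$. A second comparison is given in Remark~\ref{rem:unique}.

The introduction of \cite{CCRY} uses $\cC^A=\cC[A^\op]$ in place of $\cC[A]$. The equivalence $A^\op\simeq A$ inverts paths, which accounts for the inverse loop in the formula stated there.
\end{rem}

\subsection{The character formula}
Let $V\in\cC^A$ be pointwise dualizable and let $f\colon V\to V\otimes Y$. Let $H\colon\cC[A]\to\cC$ and $\alpha\colon H\to YH$ be their $\cC$-linear extensions, so that $Hy=V$ and $\alpha y=f$. The right adjoint $R$ of $H$ satisfies
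\[
  (RZ)(a)\simeq\hom(y_a,RZ)\simeq\hom(V_a,Z).
\]
As $V_a$ is dualizable, $\hom(V_a,-)$ commutes with colimits and with tensoring by objects of $\cC$. Hence $H$ is an internal left adjoint, and one sets $\Tr(V,f)=\Tr(H,\alpha)$.

\begin{thm}[Character formula]\label{thm:char}
There is a homotopy $\Tr(V,f)\circ\theta_A\simeq\chi_f$.
\end{thm}

\begin{proof}
Consider the following diagram in $\cC^A$. Its bottom row is constant, and is $\Tr(V,f)$ by \eqref{eq:rank}.
\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=large]
  \hom(y,y) \arrow[r,"\alpha^\sharp\circ-"] \arrow[d,"i"'] &
  V\otimes\hom(y,RY) \arrow[r,"\simeq"] \arrow[d,"\act_H"] &
  V\otimes\hom(V,Y) \arrow[d,"\ev"] \\
  \Tr(\id_{\cC[A]}) \arrow[r,"\Tr(\alpha^\sharp)"'] &
  HRY \arrow[r,"\epsilon"'] &
  Y
\end{tikzcd}
\end{equation}
The left square is the naturality square of $i$ for $\alpha^\sharp\colon\id\to(RY)H$, with its right edge identified by Lemma~\ref{lem:diag}(b). The right square commutes because the adjunction equivalence $\hom(y,RY)\simeq\hom(Hy,Y)$ is given by applying $H$ and composing with $\epsilon$.

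Identify the upper right corner with $\hom(V,V\otimes Y)$. Since the adjunction is $\cC$-linear, the top row becomes
\[
  \hom(y,y)\xrightarrow{\ \alpha^\sharp\circ-\ }\hom\big(y,R(V\otimes Y)\big)\simeq\hom(V,V\otimes Y).
\]
The adjunct of $\alpha^\sharp y$ is $f$, so this map applies $H$ and then composes with $f$.

Now pull \eqref{eq:main} back along $e\colon LA\to A$ and precompose with $m_y\colon\one\to e^*\hom(y,y)$. The route through the lower left corner is $\Tr(V,f)\circ\theta_A$, by Definition~\ref{def:theta}. The top row takes $m_y$ to $e^*f\circ H(m_y)=e^*f\circ m_V$. By \eqref{eq:gentr}, the right edge takes this morphism to its generalized trace in $\cC^{LA}$, which is $\chi_f$. The two routes are homotopic in $\cC^{LA}$, and hence as maps $\one[LA]\to Y$.
\end{proof}

\subsection{Induction of characters}
We keep the notation $V,f,H,\alpha,R$. Let $g\colon A\to B$ be a map of spaces, and write $G=g^*\colon\cC[B]\to\cC[A]$.

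On presheaves of spaces, both functors in the adjunction $g_!\dashv g^*$ preserve colimits. Tensoring with $\cC$ gives an adjunction $g_!\dashv G$ in $\Mod_\cC$, with $g_!y\simeq yg$. Applying $\Fun_\cC(-,\cC)$ shows that precomposition with $G$ is $\cC$-linearly left adjoint to precomposition with $g_!$. The latter is the restriction functor $\cC^B\to\cC^A$. So precomposition with $G$ is left Kan extension $\cC^A\to\cC^B$, with $\cC$-linear structure given by the projection formula. It follows that $HG$ is the $\cC$-linear extension of $g_!V$, and that $\alpha G$ is the extension of $\Ind_g(f)$.

If $g$ is $\cC$-adjointable, its free loop transfer is by definition $\theta_A^{-1}\circ\Tr(G,\id)\circ\theta_B$.

\begin{thm}[Induced character formula]\label{thm:ind}
If $g$ is $\cC$-adjointable, then $g_!V$ is pointwise dualizable and
\[
  \chi_{\Ind_g(f)}\simeq\chi_f\circ\theta_A^{-1}\circ\Tr(G,\id)\circ\theta_B .
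\]
\end{thm}

\begin{proof}
Tensoring with $(g_!V)_b$ is the composite $HGy_b\colon\cC\to\cC$ of three internal left adjoints. An internal adjunction between endofunctors of $\cC$ is a duality in $\Fun_\cC(\cC,\cC)\simeq\cC$. Hence $(g_!V)_b$ is dualizable.

By Theorem~\ref{thm:char}, applied over $A$ and over $B$, it remains to prove that
\[
  \Tr(HG,\alpha G)\simeq\Tr(H,\alpha)\circ\Tr(G,\id).
\]
Put $P=(RY)H$, and let $\eta_G$ and $\epsilon_G$ be the unit and counit of $G\dashv G^r$. In the following diagram the vertical maps are induced by $\alpha^\sharp\colon\id\to P$.
\[
\begin{tikzcd}
  \Tr(\id_{\cC[B]}) \arrow[r,"\eta_G"] &
  \Tr(G^rG) \arrow[r,"\sigma"] \arrow[d] &
  \Tr(GG^r) \arrow[r,"\epsilon_G"] \arrow[d] &
  \Tr(\id_{\cC[A]}) \arrow[d] & \\
  &
  \Tr(G^rPG) \arrow[r,"\sigma"'] &
  \Tr(PGG^r) \arrow[r,"\epsilon_G"'] &
  \Tr(P) \arrow[r,"\epsilon"'] & Y
\end{tikzcd}
\]
The squares commute by naturality of $\sigma$ and of $\alpha^\sharp$. By \eqref{eq:def} and \eqref{eq:rank}, the upper route is $\Tr(H,\alpha)\circ\Tr(G,\id)$.

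Since $PG=(RY)(HG)$ has rank one, the lower $\sigma$ is the identity of $HGG^rRY$. So the bottom row is $HGG^rRY\to HRY\to Y$, the counit of the composite adjunction $HG\dashv G^rR$. Moreover, the composite $\id\to G^rG\to G^rPG$ is the adjunct $(\alpha G)^\sharp$. By \eqref{eq:rank}, the lower route is $\Tr(HG,\alpha G)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Naturality in the space}\label{sec:nat}

The argument above did not need $\theta_A$ to be natural in $A$. That fact, proved in \cite[\S4.3]{CCRY}, is useful in its own right, and we show that it too follows from Lemma~\ref{lem:diag}.

Its statement requires the trace functor of \cite[\S2]{HSS}. To a symmetric monoidal $(\infty,2)$-category $\cM$, that paper assigns an $\infty$-category $\cM^\trl$ of endomorphisms of dualizable objects, and a functor $\cM^\trl\to\End_\cM(\one)$ which is natural in $\cM$. The pairs $(H,\alpha)$ of Section~\ref{sec:rank} are morphisms of $\cM^\trl$, and on them the functor is given by \eqref{eq:def}. By construction, both $\cM^\trl$ and $\End_\cM(\one)$ commute with limits in $\cM$. A family of morphisms of $\cM^\trl$ indexed by a space $K$ is thus a single morphism of $(\cM^K)^\trl$, so \eqref{eq:def} also holds in families. A similar device is used in \cite[\S5.2]{CCRY}.

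Taking $\cM=\Mod_\cC$, the internal left adjoints $g_!$ make $T(A)=\Tr(\id_{\cC[A]})$ into a functor $T\colon\Spc\to\cC$.

\begin{prop}\label{prop:nat}
There is a natural equivalence $\one[L(-)]\simeq T$ whose component at each space $A$ is homotopic to $\theta_A$.
\end{prop}

\begin{proof}
A loop $\gamma$ based at $a\in A$ gives an automorphism $y(\gamma)$ of $y_a\colon\cC\to\cC[A]$, and hence a map $\Tr(y_a,y(\gamma))\colon\one\to T(A)$. Let $s\colon\one\to T(S^1)$ be this map for the tautological loop in $S^1$. By the Yoneda lemma, $s$ defines a natural transformation $\Map(S^1,A)\to\Map(\one,T(A))$, that is, a natural map $\kappa_A\colon\one[LA]\to T(A)$. It suffices to show that $\kappa_A\simeq\theta_A$ for each fixed $A$.

Since $\gamma_!y\simeq y\gamma$, we have $\kappa_A(\gamma)=T(\gamma)\circ s\simeq\Tr(y_a,y(\gamma))$, naturally in $\gamma\in LA$. By \eqref{eq:def} in families, this is the composite
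\[
  \one\xrightarrow{\ y(\gamma)\ }\hom(y_a,y_a)=\Tr(y_ay_a^r)\xrightarrow{\ \Tr(\ev)\ }T(A).
\]
So we must identify $\Tr(\ev)$ with the component $i_a$ of $i$, naturally in $a$. Naturality of $i$ for $\ev\colon y_ay_a^r\to\id$, together with Lemma~\ref{lem:diag}(b), gives the following commutative square of functors of $a\in A$.
\[
\begin{tikzcd}[column sep=large]
  \hom(y_a,y_a)\otimes\hom(y_a,y_a) \arrow[r] \arrow[d] & \hom(y_a,y_a) \arrow[d,"i_a"] \\
  \hom(y_a,y_a) \arrow[r,"\Tr(\ev)"'] & T(A)
\end{tikzcd}
\]
The unlabeled maps are composition, in the two possible orders. Inserting $\id_{y_a}$ in the second tensor factor turns both into the identity. Hence $\Tr(\ev)\simeq i$ in $\cC^A$.
\end{proof}

\begin{rem}\label{rem:unique}
For $\cC=\Spc$, two natural equivalences $L\simeq T$ differ by a self-equivalence of $S^1$, by the Yoneda lemma. They are therefore homotopic once the orientation of loops is fixed. For general $\cC$, both $\kappa$ and the natural equivalence of \cite[\S4.3]{CCRY} arise from this case by applying $\one[-]\colon\Spc\to\cC$. So they agree, and Theorems~\ref{thm:A} and~\ref{thm:B} concern the same maps as the theorems of \cite{CCRY}.
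\end{rem}

\end{document}
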